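\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\zz{\mathbf{Z}}
\def\ff{\mathbf{F}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\tr}{^{\mathsf{T}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{The concordance genus and cyclic branched covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Livingston proved that for each $N\ge 1$ there is an algebraically slice knot of 4--ball genus one whose genus and concordance genus both equal $N$. We give a short proof, valid in the smooth and the locally flat categories.

The proof uses the $q$--fold branched cover, where $q$ is a prime modulo which $5$ has order $N$. For an algebraically slice knot of genus less than $N$, the homology of this cover has no $5$--torsion. The usual Casson--Gordon argument that a knot is not slice therefore rules out concordances to all such knots at once.
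\end{abstract}

\maketitle

\section{Introduction and statement of the theorem}

Let $K\subset S^3$ be a knot, with genus $g(K)$ and 4--ball genus $g_4(K)$. The smallest genus that occurs in the concordance class of $K$ is its \emph{concordance genus}, $g_c(K)$. Thus $g_4(K)\le g_c(K)\le g(K)$.

Casson (unpublished, see \cite{liv04}) and Nakanishi \cite{nak} found that the first inequality can be strict, and Nakanishi showed that the difference is unbounded. Recently Wang \cite{wang} realized every triple $1\le g_4\le g_c\le g$. These arguments use the Alexander polynomial and the signature. Neither gives a bound on $g_c$ when $K$ is \emph{algebraically slice}, that is, when its Seifert form vanishes on a summand of half rank.

\subsection*{Algebraically slice knots}

Casson and Gordon \cite{cg} showed that an algebraically slice knot need not be slice, and Gilmer \cite{gil82} showed that its 4--ball genus can be arbitrarily large. Our subject is the following theorem of Livingston \cite[Theorem 1.5]{liv04}.

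\begin{theorem}\label{main}
Let $N\ge 1$. Some algebraically slice knot $K^*$ satisfies
\[
g_4(K^*)=1 \qquad\text{and}\qquad g_c(K^*)=g(K^*)=N,
\]
in both the smooth and the topological locally flat category.
\end{theorem}

In the smooth category, Hom \cite{hom} later found topologically slice knots with $g_4=1$ and $g_c$ arbitrarily large. Her proof uses knot Floer homology, as do the bounds on $g_c$ in \cite{oss,dhst}. These methods do not apply to locally flat concordance.

The difficulty in Theorem \ref{main} is that a concordance from $K^*$ to a knot $J$ only relates the Casson--Gordon invariants of $K^*$ to those of $J$, and the latter are unknown. Livingston works in the 2--fold branched cover. He compares metabolizers for $K^*$, $J$ and $K^*\#-J$ to find pairs of characters for which the unknown terms cancel. To tell these characters apart, he builds $K^*$ from an auxiliary link of $2N^2+N-1$ components, using companion knots whose signatures grow geometrically.

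We change the cover so that the unknown terms never arise. If $5$ has order $N$ modulo a prime $q$, and $J$ is algebraically slice of genus less than $N$, then the $q$--fold branched cover of $J$ has no nonzero $\zz_5$--valued character (Theorem \ref{small}). So we need only a knot that has such characters, all with positive Casson--Gordon invariant. It is obtained by tying one sum of trefoils into $N+1$ bands of a Seifert surface. The linking form is not used, and all we need to know about a metabolizer is its order.

\subsection*{References and conventions}

Several ideas are borrowed. Separating knots in concordance by the primes dividing the homology of their branched covers goes back to Jiang \cite{jiang}. That the order of one prime modulo another restricts such homology appears in work of Naik \cite{naik} and Davis \cite{davis}. Tying knots of large signature into bands is a standard device \cite{gil83,liv01}, and our genus one surface comes from surgery on a Seifert surface, as in \cite{liv04}. Closest in spirit is the splitting of concordance obstructions along coprime Alexander polynomials, due for Casson--Gordon invariants to S.-G.~Kim \cite{kim}. Versions for von Neumann $\rho$--invariants were used in \cite{kk,kkk} to show that the Cochran--Orr--Teichner knots have concordance genus two. No splitting theorem is needed here.

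The reverse of the mirror image of $J$ is written $-J$. By Levine \cite{lev}, if $J$ is concordant to an algebraically slice knot, then $J$ and $-J$ are algebraically slice. This fact and Theorem \ref{cg} below hold in the locally flat category by \cite{fq}, and every surface we construct is smooth. Hence one argument covers both categories.

\section{Algebraic restrictions on branched covers}

\subsection{The choice of cover}

Fix $N\ge1$. The theorem of Bang and Zsigmondy \cite{bang,zs} says that for an integer $a\ge 3$, some prime divides $a^N-1$ but no $a^d-1$ with $1\le d<N$, unless $N=2$ and $a+1$ is a power of $2$. Taking $a=5$, we fix for the rest of the paper
\begin{center}
\emph{a prime $q$ such that $5$ has multiplicative order $N$ modulo $q$.}
\end{center}
(The theorem serves only to reach every $N$. Any prime $q\neq5$ works for some $N>\log_5 q$.)

Let $\ff$ be an algebraic closure of the field $\zz_5=\zz/5\zz$. A primitive $q$th root of unity in $\ff$ lies in the subfield with $5^d$ elements exactly when $q$ divides $5^d-1$. It therefore has degree $N$ over $\zz_5$.

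For a knot $K$, let $H_K$ be the first integral homology group of the $q$--fold cyclic cover of $S^3$ branched over $K$. We recall its classical description \cite[Chapter 8]{rol}. Let $F$ be a Seifert surface consisting of a disk and bands, with core curves $z_i$ and Seifert matrix $V=(\lk(z_i^+,z_j))$. Let $\mu_i\subset S^3-F$ be a meridian of the $i$th band, so that $\lk(\mu_i,z_j)=\delta_{ij}$. Lift these meridians to curves $\tilde\mu_i$ in one sheet over $S^3-F$. Then, for a suitable generator $t$ of the deck group, $H_K$ is the $\zz[t]/(t^q-1)$--module with generators $\tilde\mu_i$ and with the rows of $tV-V\tr$ as relations.

The group $H_K$ is finite because $q$ is prime. In terms of the Alexander polynomial $\Delta_K(t)=\det(tV-V\tr)$, its order is given by Fox's formula \cite{fox}:
\begin{equation}\label{order}
|H_K|=\Bigl|\prod_{\omega\in\mathbf{C},\ \omega^q=1}\Delta_K(\omega)\Bigr|.
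\end{equation}

\subsection{Torsion and genus}

\begin{lemma}\label{root}
The order of $H_K$ is divisible by $5$ if and only if $\Delta_K(\zeta)=0$ for some primitive $q$th root of unity $\zeta\in\ff$.
\end{lemma}

\begin{proof}
The product in \eqref{order} is the resultant of the monic polynomial $t^q-1$ with $\Delta_K$. Its reduction modulo $5$ is therefore the product of the values $\Delta_K(\zeta)$ over the roots $\zeta\in\ff$ of $t^q-1$. The root $1$ contributes $\Delta_K(1)=\pm1$, and the other roots are primitive.
\end{proof}

\begin{theorem}\label{small}
If $J$ is algebraically slice and $g(J)<N$, then $5$ does not divide $|H_J|$.
\end{theorem}

\begin{proof}
Since $J$ is algebraically slice, $\Delta_J(t)=\pm t^kf(t)f(t^{-1})$ for some integer $k$ and some $f\in\zz[t]$ with $f(0)\neq0$ \cite{fm,lev}. Comparing degrees gives $\deg f\le g(J)<N$. Also $f(1)=\pm1$, so $f$ is nonzero modulo $5$. If $\zeta\in\ff$ is a primitive $q$th root of unity, then $\zeta$ and $\zeta^{-1}$ have degree $N$ over $\zz_5$, so neither is a root of $f$. Now apply Lemma \ref{root}.
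\end{proof}

\section{Casson--Gordon invariants}

A \emph{character} of $K$ will mean a homomorphism $\chi\colon H_K\to\zz_5$. Its Casson--Gordon invariant $\sigma(K,\chi)$ is the rational number called $\sigma_1\tau(K,\chi)$ in \cite{cg}. We use three standard results. They are the $q$--fold versions of those quoted in \cite{liv04} for $q=2$; see \cite[Section 3]{liv01} for a summary in the present setting.

\subsection{Slice knots and connected sums}

\begin{theorem}[Casson--Gordon \cite{cg}]\label{cg}
For a slice knot $K$ there is a subgroup $M\subset H_K$ with $|M|^2=|H_K|$ such that $\sigma(K,\chi)=0$ whenever $\chi(M)=0$.
\end{theorem}

\begin{theorem}[Gilmer \cite{gil83}, Litherland {\cite[p.~335 and Corollary B2]{lith}}]\label{add}
Under the identification $H_{K\#J}=H_K\oplus H_J$,
\[
\sigma(K\#J,\chi\oplus\psi)=\sigma(K,\chi)+\sigma(J,\psi).
\]
The zero character satisfies $\sigma(J,0)=0$.
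\end{theorem}

\subsection{Tying knots into bands}

For a knot $T$ with Seifert matrix $W$ and for $k\in\zz_5$, let $\sigma_k(T)$ be the signature of the hermitian matrix
\[
(1-\omega)W+(1-\bar\omega)W\tr,\qquad \omega=e^{2\pi ik/5}.
\]
This signature is additive under connected sum, and $\sigma_0(T)=0$.

Let $K$ bound a surface $F$ as above, and let $L$ be a set of band meridians. For each $\mu\in L$, tie $T$ into a short segment of the band encircled by $\mu$, keeping the framing of the band. Equivalently, replace a tubular neighborhood of $\mu$ by the exterior of $T$, with meridian and longitude interchanged. The new surface $F^*$ has the same Seifert matrix as $F$. Call its boundary $K^*$. The groups $H_{K^*}$ and $H_K$ have the same presentation, and we identify them. The satellite formula for winding number zero, applied once for each $\mu\in L$, reads as follows.

\begin{theorem}[Litherland \cite{lith}; see {\cite[Proposition 3.2]{liv01}}]\label{sat}
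For every character $\chi$,
\[
\sigma(K^*,\chi)=\sigma(K,\chi)+\sum_{\mu\in L}\ \sum_{j=0}^{q-1}\sigma_{\chi(t^j\tilde\mu)}(T).
\]
\end{theorem}

\section{Construction of the examples}

\subsection{The starting knot $K$}

Choose a primitive $q$th root of unity $\zeta\in\ff$ and put $\lambda=(\zeta-1)^{-1}$. Like $\zeta$, this element has degree $N$ over $\zz_5$. Lift its minimal polynomial to a polynomial $s^N+c_{N-1}s^{N-1}+\dots+c_0$ with integer coefficients, and form the companion matrix
\[
C=\begin{pmatrix}
0&1&&\\
&\ddots&\ddots&\\
&&0&1\\
-c_0&\cdots&-c_{N-2}&-c_{N-1}
\end{pmatrix}.
\]
(For $N=1$ this is $(-c_0)$.) Over $\ff$, the matrix $C$ has $\lambda$ as an eigenvalue.

Take the standard genus $N$ Seifert surface of the unknot, a disk with $2N$ untwisted bands. Name and orient the core curves $x_1,\dots,x_N,y_1,\dots,y_N$ so that the Seifert matrix is $\left(\begin{smallmatrix}0&I\\0&0\end{smallmatrix}\right)$. The $x_i$ form an unlink. Keeping their bands fixed, pass the band of $y_i$ through the band of $x_j$ algebraically $C_{ij}$ times, for all $i$ and $j$. This adds $C_{ij}$ to the $(y_i,x_j)$ and $(x_j,y_i)$ entries. The result is a surface $F$ on which the $x_i$ still form an unlink, and whose Seifert matrix $V$ satisfies
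\begin{equation}\label{matrix}
V=\begin{pmatrix}0&I+C\tr\\ C&0\end{pmatrix},\qquad
tV-V\tr=\begin{pmatrix}0&tI+(t-1)C\tr\\ (t-1)C-I&0\end{pmatrix}.
\end{equation}
Let $K=\partial F$. Write $a_i$ and $b_i$ for the meridians of the bands of $x_i$ and $y_i$, and set
\[
L=\{a_N,\ b_1,\dots,b_N\}.
\]

\begin{lemma}\label{hom}
The order of $H_K$ is divisible by $5$. As an abelian group, $H_K$ is generated by the classes $t^j\tilde\mu$ with $\mu\in L$ and $0\le j<q$.
\end{lemma}

\begin{proof}
Both claims come from the block $(t-1)C-I$ in \eqref{matrix}. At $t=\zeta$ it equals $(\zeta-1)(C-\lambda I)$, which is singular. So $\Delta_K(\zeta)=0$, and Lemma \ref{root} gives the first claim. The first $N-1$ rows of the block are the relations $\tilde a_i=(t-1)\tilde a_{i+1}$. Hence every $\tilde a_i$ lies in the submodule generated by $\tilde a_N$, which gives the second claim.
\end{proof}

\subsection{The knot $K^*$ and its properties}

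One of the two trefoils has Seifert matrix $W=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. For it,
\[
(1-\omega)W+(1-\bar\omega)W\tr=\begin{pmatrix}|1-\omega|^2&1-\omega\\ 1-\bar\omega&|1-\omega|^2\end{pmatrix}.
\]
This matrix is positive definite when $|1-\omega|>1$, and so for every fifth root of unity $\omega\ne1$.

The knot $K$ has finitely many characters. Choose an integer $m$ with $2m>|\sigma(K,\chi)|$ for all of them, and let $T$ be the connected sum of $m$ copies of this trefoil. Then $\sigma_k(T)=2m$ for all nonzero $k\in\zz_5$. Tie $T$ into the bands with meridians in $L$, obtaining a surface $F^*$ with boundary $K^*$.

\begin{theorem}\label{upper}
The knot $K^*$ is algebraically slice, $g(K^*)\le N$, and $g_4(K^*)\le 1$.
\end{theorem}

\begin{proof}
The surface $F^*$ has genus $N$, and its Seifert form $V$ vanishes on the span of the $x_i$. This gives the first two claims. The bands of $x_1,\dots,x_{N-1}$ were not altered, so these curves still form an unlink, with framing $0$ on each component. Cut $F^*$ along them. We get a connected surface of genus one whose $2N-2$ new boundary circles form an unlink. Capping these circles with disjoint disks in $B^4$ shows that $g_4(K^*)\le1$.
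\end{proof}

\begin{theorem}\label{positive}
Every nonzero character $\chi$ of $K^*$ has $\sigma(K^*,\chi)>0$.
\end{theorem}

\begin{proof}
Each term of the double sum in Theorem \ref{sat} is $0$ or $2m$. By Lemma \ref{hom}, $\chi$ is nonzero on some $t^j\tilde\mu$ with $\mu\in L$, so at least one term is $2m$. Hence $\sigma(K^*,\chi)\ge\sigma(K,\chi)+2m>0$.
\end{proof}

\subsection{The concordance genus of $K^*$}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $K^*$ is concordant to a knot $J$ with $g(J)<N$. Then $K^*\#-J$ is slice. Let $M$ be the subgroup of $H=H_{K^*}\oplus H_{-J}$ given by Theorem \ref{cg}. By Lemma \ref{hom}, $5$ divides $|H|=|H/M|^2$. So $H/M$ maps onto $\zz_5$, and some nonzero character $\chi\oplus\psi$ on $H$ vanishes on $M$.

The knot $-J$ is algebraically slice and has genus less than $N$, so $\psi=0$ by Theorem \ref{small}. Therefore $\chi\neq0$. Theorems \ref{cg}, \ref{add} and \ref{positive} now give
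\[
0=\sigma(K^*\#-J,\ \chi\oplus0)=\sigma(K^*,\chi)>0,
\]
a contradiction.

Thus $g_c(K^*)\ge N$, and in particular $K^*$ is not slice. By Theorem \ref{upper}, $K^*$ is algebraically slice with $g_c(K^*)=g(K^*)=N$ and $g_4(K^*)=1$.
\end{proof}

\begin{example}
For $N=2$ we have $q=3$, and $\lambda$ has minimal polynomial $s^2+s+2$. We may take $C=\left(\begin{smallmatrix}0&1\\-2&-1\end{smallmatrix}\right)$, which gives $\Delta_{K^*}(t)=(2t^2-3t+2)^2$ and $|H_{K^*}|=5^4$. An algebraically slice knot $J$ of genus at most one has Alexander polynomial $((n+1)t-n)(nt-(n+1))$, up to units, for some integer $n$. So $|H_J|=(3n^2+3n+1)^2$, and in this case Theorem \ref{small} is the observation that $3n^2+3n+1$ is never divisible by $5$.
\end{example}

\end{document}
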